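\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\Lt}{L^2(\RR)}
\newcommand{\Ga}{\mathcal G(g;\Lambda,M)}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\begin{document}
\sloppy

\title{Irregular Gabor frames of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The subject of this note is the Gabor system
\[
\Ga=\{e^{2\pi i\mu t}g(t-\lambda)\}_{\lambda\in\Lambda,\,\mu\in M},
\]
where $g\in\Lt$ is an arbitrary rational function and neither of the sets $\Lambda,M\subset\RR$ is assumed to have any arithmetic structure. We ask when this system is a frame, that is, when
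\[
\sum_{\lambda\in\Lambda,\,\mu\in M}\big|\langle f,e^{2\pi i\mu t}g(t-\lambda)\rangle\big|^2\asymp\|f\|^2,\qquad f\in\Lt.
\]

Sharp answers for such products are rare. The Gaussian is covered by the theorem of Lyubarskii, Seip and Wallst\'en \cite{Ly,SW}. For a window with one pole, Belov, Kulikov and Lyubarskii \cite{BKL1} proved that one has a frame exactly when $\Lambda$ is sampling for the Paley--Wiener space whose bandwidth is the largest gap of $M$. The other sharp results known to us require one factor to be a lattice \cite{GRS,BB,BS}; a sufficient condition for two irregular factors is given in \cite{G}. In particular, Belov and Semenov \cite{BS} treat the Poisson kernel when $\Lambda$ is a lattice, and ask about irregular $\Lambda$ when $M$ is a lattice. For general rational windows even lattices behave erratically, and the frame property can fail at arbitrarily large densities \cite{LN,BKL2}. Semenov \cite{Se} constructed, for each degree, a special set $M$ of density close to one such that $\ZZ\times M$ serves all well-behaved rational windows of that degree.

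We show that the erratic behaviour is confined to a meagre family of sets $\Lambda$, which is \emph{the same for all rational windows and all $M$}. Outside this family the frame property is governed by a sharp density threshold. The proof also applies to sinc-type windows and, after the Fourier transform, to B-splines and all other piecewise analytic windows with compact support. Its main ingredient is a universal sampling theorem for vector-valued functions. The idea that a small perturbation can make a set sampling for all spectra at once is due to Olevskii and Ulanovskii \cite{OU}, who perturbed a lattice in the scalar case; see also \cite{MM}.

\medskip

We write $\hat f(\xi)=\int f(t)e^{-2\pi it\xi}dt$, and $\check f$ for the inverse transform. Lebesgue measure is denoted by $|\cdot|$. The facts on entire functions which we use can be found in \cite{Le}.

\medskip

{\bf Definition 1.} Let $\cS$ be the set of all real sequences $\Lambda=\{\lambda_k\}_{k\in\ZZ}$ with $\inf_k(\lambda_{k+1}-\lambda_k)>0$, equipped with the distance $\min(1,\sup_k|\lambda_k-\lambda_k'|)$. It is an open subset of a complete metric space, hence a Baire space. The lower density
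\[
D^-(\Lambda)=\lim_{T\to\infty}\inf_{x}\frac{\#(\Lambda\cap[x,x+T])}{T}
\]
is locally constant on $\cS$. For $M=\{\mu_k\}\in\cS$ and $N\ge1$ put
\[
\beta_N(M)=\sup_{k\in\ZZ,\ j\ge1}\frac{\mu_{k+j}-\mu_k}{j+N-1}.
\]
Thus $\beta_1(M)$ is the supremum of the gaps, and $\beta_N(M)$ decreases to $1/D^-(M)$ as $N\to\infty$.

\medskip

{\bf Definition 2.} A nonzero $g\in\Lt$ is \emph{admissible} if $\RR$ can be divided by finitely many \emph{breakpoints} so that on each bounded piece $\hat g$ coincides with a function analytic near the closure of this piece, and on each of the two rays $\hat g$ is an exponential polynomial, possibly zero.

In this case $\hat g$ is bounded and decays exponentially. Every nonzero rational function in $\Lt$ is admissible.

\medskip

{\bf Definition 3.} A sequence $M'\in\cS$ is a \emph{limit} of $M\in\cS$ if there are $k_i\in\ZZ$ and $x_i\in\RR$ such that $\mu_{k+k_i}-x_i\to\mu_k'$ for each $k$. For admissible $g$ and a finite union $S$ of bounded open intervals let
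\[
r(M',S)=\dim\spn\{\hat g(\cdot-\mu)|_S:\ \mu\in M'\}.
\]
This number is finite. If
\begin{equation}\label{cover}
\operatorname*{ess\,inf}_{\xi\in\RR}\sum_{\mu\in M}|\hat g(\xi-\mu)|^2>0,
\end{equation}
we put $\beta(g,M)=\sup|S|/r(M',S)$, the supremum being over all nonempty $S$ and all limits $M'$ of $M$. If \eqref{cover} fails, we put $\beta(g,M)=\infty$.

\medskip

{\bf Theorem 1.} {\em There is a dense $G_\delta$ set $\cR\subset\cS$ such that the following holds for every admissible $g$ and every $M\in\cS$.

1) If $\Lambda\in\cR$ and $D^-(\Lambda)>\beta(g,M)$, then $\Ga$ is a frame in $\Lt$.

2) If $\Lambda\in\cS$ and $\Ga$ is a frame, then $D^-(\Lambda)\ge\beta(g,M)$. This inequality is strict if $g$ belongs to the Feichtinger algebra.}

\medskip

{\bf Theorem 2.} {\em Let $M\in\cS$, and let poles be counted with multiplicity.

a) If $g\in\Lt$ is rational with $N$ poles, all lying on one vertical line, then $\beta(g,M)=\beta_N(M)$.

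b) If $g\in\Lt$ is any rational function with $N$ poles and \eqref{cover} holds, then $\beta_N(M)\le\beta(g,M)\le\beta_1(M)$.

c) If $g$ is admissible, $M=b\ZZ$ and \eqref{cover} holds, then $\beta(g,M)=b$.}

\medskip

An integrable rational function satisfies $g,g',g''\in L^1$, so it lies in the Feichtinger algebra. This gives a criterion in which neither the residues nor the heights of the poles appear.

\medskip

{\bf Corollary.} {\em Let $\Lambda\in\cR$ and $M\in\cS$, and let $g\in L^1(\RR)$ be a rational function with $N$ poles, all lying on one vertical line. Then $\Ga$ is a frame in $\Lt$ if and only if}
\[
D^-(\Lambda)>\sup_{k\in\ZZ,\ j\ge1}\frac{\mu_{k+j}-\mu_k}{j+N-1}.
\]

For the Poisson kernel this answers the question of \cite{BS} for all $\Lambda\in\cR$, without requiring $M$ to be a lattice. Similarly, let $B_N$, $N\ge2$, be the B-spline supported on $[0,N]$. By c), for $\Lambda\in\cR$ the system $\{e^{2\pi i\lambda t}B_N(t-ak)\}_{\lambda\in\Lambda,k\in\ZZ}$ is a frame if and only if $a<\min(N,D^-(\Lambda))$. So one arbitrarily small perturbation of the modulations removes the arithmetic obstructions for B-splines (see \cite{LeN}), for all $N$ and $a$ at once.

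We now state the sampling theorem behind these results.

\medskip

{\bf Definition 4.} Let $I_1,\dots,I_J$ be compact intervals, any two of which either coincide or have disjoint interiors. Let $w=(w_j)$, where $w_j:I_j\to\CC^n$ is analytic near $I_j$, $|w_j|=1$ on $I_j$, and $w_i\perp w_j$ pointwise whenever $i\neq j$ and $I_i=I_j$. The family of subspaces
\[
E(\xi)=E_w(\xi)=\spn\{w_j(\xi):\ \xi\in I_j\}
\]
is called an \emph{analytic spectrum}. The space $PW_E$ consists of all $F\in L^2(\RR;\CC^n)$ with $\hat F(\xi)\in E(\xi)$ a.e. We put
\[
|E|=\sum_j|I_j|,\qquad \beta(E)=\sup_{H}\frac1{\dim H}\int_\RR\dim(E(\xi)\cap H)\,d\xi,
\]
where $H$ runs over the nonzero subspaces of $\CC^n$.

\medskip

Two observations will be used. First, if $u$ is a compactly supported vector function, piecewise analytic in the sense of Definition 2, then $\CC u(\xi)$ is an analytic spectrum off a finite set: divide out the zeros and normalize. Second, if we replace $E(\xi)$ by $\CC^n$ on a finite union $O$ of bounded intervals, we again get an analytic spectrum, and $\beta(E)$ grows by at most $|O|$.

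\medskip

{\bf Theorem 3.} {\em There is a dense $G_\delta$ set $\cR\subset\cS$ such that for every $\Lambda\in\cR$, every $n$ and every analytic spectrum $E$ in $\CC^n$ with $\beta(E)<D^-(\Lambda)$ there is $C$ for which}
\begin{equation}\label{samp}
\|F\|^2\le C\sum_{\lambda\in\Lambda}|F(\lambda)|^2,\qquad F\in PW_E.
\end{equation}

In the proof we first find a periodic set which works on most of $PW_E$. Moving most points of $\Lambda$ slightly towards this set, we leave only a family of small metric entropy on which \eqref{samp} can fail. A random displacement of the remaining points then disposes of this family. This last count is modelled on the embedding theorems of mean dimension theory \cite{Li}.

\medskip

{\em Proof of Theorem 3. Step 1: a reduction.} Fix $n$, intervals $I_j$ with rational endpoints, and an integer $K\ge1$ with $I_j\subset[-K,K]$. We call these data a \emph{type}. Let $\cW$ be the set of all $w$ from Definition 4 such that $w_j$ is analytic and bounded by $K$ in the complex $1/K$-neighbourhood of $I_j$. Let $\|w\|$ be the supremum norm over the $1/(2K)$-neighbourhoods. Rounding off $O(\log(1/t))$ Taylor coefficients at finitely many points, we get the classical estimate \cite{KT}: for $0<t<1/2$,
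\begin{equation}\label{net}
\text{every subset of $\cW$ contains a $t$-net of size at most } e^{C\log^2(1/t)}.
\end{equation}
The operator
\[
U_wf(x)=\sum_j\int_{I_j}f_j(\xi)w_j(\xi)e^{2\pi ix\xi}d\xi
\]
maps $\bigoplus_jL^2(I_j)$ isometrically onto $PW_{E_w}$.

\medskip

{\bf Proposition.} {\em Let $w^0\in\cW$, $d>\beta(E_{w^0})$ and $0<\rho<1$. Then $w^0$ has a neighbourhood $\cU\subset\cW$ with the following property. Every $\Lambda\in\cS$ with $D^-(\Lambda)>d+\rho$ has arbitrarily small perturbations which satisfy \eqref{samp} for all $E_w$, $w\in\cU$, with a common constant.}

\medskip

The Proposition implies the theorem. Indeed, by the Plancherel--P\'olya and Bernstein inequalities, the sequences which satisfy \eqref{samp} uniformly in $w\in\cU$ form an open set. Hence the remaining sequences with $D^->d+\rho$ form a nowhere dense set. There are countably many types and rational pairs $(d,\rho)$. For each of them countably many neighbourhoods $\cU$ cover $\{w\in\cW:\beta(E_w)<d\}$, because $\cW$ is separable. Let $\cR$ be the complement of the union of the closures of all these nowhere dense sets. If $\Lambda\in\cR$ and $\beta(E)<D^-(\Lambda)$, enlarge $E$ to $\CC^n$ on short rational intervals around the endpoints of its intervals. The new spectrum has one of our types and still satisfies $\beta<D^-(\Lambda)$, so \eqref{samp} follows.

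It remains to prove the Proposition. Write $E=E_{w^0}$ and fix
\begin{equation}\label{const}
p=\lceil160K/\rho\rceil,\qquad \eps=\min\Big(\frac{\rho}{200p},\frac{|E|}{10}\Big).
\end{equation}

\medskip

{\em Step 2: a periodic model.} The hypothesis of the next lemma is the one in the matroid partition theorem \cite{E}.

\medskip

{\bf Lemma 1.} {\em Let $E_0,E_1,\dots$ be finitely many subspaces of $\CC^n$, and let $m\ge1$ be an integer such that $\sum_i\dim(E_i\cap H)\le m\dim H$ for every subspace $H$. Suppose that the $E_i$ have bases over a countable field $\KK\subset\CC$, and that $\zeta_1,\zeta_2,\dots$ are algebraically independent over $\KK$. If $v_i\in E_i$ and $\sum_iv_i\zeta_l^i=0$ for $l=1,\dots,m+n$, then all $v_i$ vanish.}

\medskip

{\em Proof.} Let $V$ be the space of polynomials $\sum v_iz^i$ with $v_i\in E_i$. For a subspace $X\subset V$ let $\langle X\rangle$ be its span over the field $\CC(z)$, and let $\rk X$ be the dimension of this span. Let $H$ be spanned by the leading coefficients of the nonzero elements of $X$. Polynomials with independent leading coefficients are independent over $\CC(z)$, so $\dim H\le\rk X$. Filtering $X$ by the degree, we get
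\begin{equation}\label{slope}
\dim X\le\sum_i\dim(E_i\cap H)\le m\rk X.
\end{equation}

For a finite set $Z$ let $X(Z)$ consist of the elements of $X$ which vanish on $Z$. If $X$ has a basis over a subfield of $\CC$, and $\zeta$ is transcendental over this subfield, then $X(\{\zeta\})$ has codimension $\rk X$ in $X$. For $Z\subset\{\zeta_l\}$ the dimension of $V(Z)$ depends only on $k=\#Z$. Hence so does $r_k=\rk V(Z)$, and $n\ge r_0\ge r_1\ge\dots$.

Assume that $r_{m+n}>0$. Then $r_k=r_{k+1}=r>0$ for some $k\ge m$. So $\langle V(Z)\rangle$ does not change when we add a point to a set $Z$ of size $k$. Exchanging points one at a time, we see that $L=\langle V(Z)\rangle$ is the same for all $Z$ of size $k$. The space $X=V\cap L$ has a basis over $\KK(\zeta_1,\dots,\zeta_k)$. Put $Z_i=\{\zeta_{k+1},\dots,\zeta_{k+i}\}$. For $0\le i\le k$ we have $V(Z_k)\subset X(Z_i)\subset L$. Therefore $\rk X(Z_i)=r$ and $\dim X(Z_i)-\dim X(Z_{i+1})=r$. Thus $\dim X\ge(k+1)r>m\rk X$, contrary to \eqref{slope}. \qed

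\medskip

{\bf Lemma 2.} {\em There are a real sequence $\lambda_k^*=k/d+O(1)$, finite unions of open intervals $I_j'\subset I_j$ with $\sum|I_j'|>|E|-\eps$, a number $\delta_0>0$ and a neighbourhood $\cU$ of $w^0$ such that}
\begin{equation}\label{model}
\sum_k|U_wf(\lambda_k^*)|^2\ge\delta_0^2\|f\|^2,\qquad w\in\cU,\quad f\in\textstyle\bigoplus_jL^2(I_j').
\end{equation}

{\em Proof.} Take $\beta(E)<d'<d$. The function $\dim(E(\xi)\cap H)$ is upper semicontinuous in $(\xi,H)$. For fixed $H\neq0$ it has a continuous compactly supported majorant, strict on $\bigcup I_j$, with integral less than $d'\dim H$. This majorant serves all nearby $H$ as well. The Grassmannians are compact, so taking Riemann sums we obtain, for all large $P$,
\[
\sum_{i\in\ZZ}\dim(E(\xi+i/P)\cap H)\le d'P\dim H\qquad\text{for all }\xi,H.
\]
Choose such a $P$ with $dP=m+n$, where $m\ge d'P$ is an integer.

The endpoints of the $I_j$, taken modulo $1/P$, cut $(0,1/P)$ into finitely many open intervals. Pick a point $\xi$ in each of them and apply Lemma 1 to the spaces $E(\xi+i/P)$. We can use the same numbers $\zeta_l=e^{2\pi ia_l/P}$, $0\le a_l<P$, for all these points. Let $\{\lambda_k^*\}=\bigcup_{l\le m+n}(a_l+P\ZZ)$. By Parseval's identity, for $F=U_{w^0}f$,
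\[
\sum_k|F(\lambda_k^*)|^2=\frac1P\int_0^{1/P}\sum_{l=1}^{m+n}\Big|\sum_i\hat F(\xi+i/P)\zeta_l^i\Big|^2d\xi.
\]
On each of our intervals the integrand is a nonnegative quadratic form in the numbers $f_j(\xi+i/P)$. Its determinant is real analytic in $\xi$ and nonzero at the chosen point. After removing small neighbourhoods of the endpoints and of the zeros of the determinants, we get \eqref{model} for $w^0$. By the Plancherel--P\'olya inequality it persists, with a smaller constant, for $w$ near $w^0$. \qed

\medskip

This $\cU$ will be the neighbourhood in the Proposition. From now on fix $\Lambda$ with $D^-(\Lambda)>d+\rho$, and $0<\sigma<1$ smaller than all its gaps. Every long interval contains more points of $\Lambda$ than of $d^{-1}\ZZ$ and $\rho^{-1}\ZZ$ together. So we can select pairwise distinct points
\[
\lambda_k'=k/d+O(1),\qquad\lambda_k''=k/\rho+O(1),\qquad k\in\ZZ,
\]
of $\Lambda$. Fix an arbitrarily small $s\in(0,\sigma/4)$. We shall move the selected points by $O(s)$ and keep the other points in place.

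\medskip

{\em Step 3: moving the points $\lambda_k'$.} In an open interval of length greater than $\ell$ there is a smooth compactly supported $\chi$ with $\sum_{q\in\ZZ}|\chi(\xi+q\ell)|^2=1/\ell$. The functions $\chi(\xi)e^{-2\pi iy\xi}$, $y\in\ell^{-1}\ZZ$, are then orthonormal. Doing this in each component of each $I_j'$, we get an orthonormal system $\{e_y\}_{y\in Y}$ in $\bigoplus L^2(I_j')$. Here $Y$ is a formal disjoint union of finitely many progressions, of total density greater than $|E|-\eps$. In every horizontal strip we have, uniformly in $w\in\cW$,
\begin{equation}\label{decay}
|U_we_y(z)|\le C(1+|z-y|)^{-2}.
\end{equation}
Let $\nn(A,t)$ be the number of singular values of a matrix $A$ which are at least $t$. Recall that
\begin{equation}\label{weyl}
\nn(A+A',t+t')\le\nn(A,t)+\nn(A',t'),\qquad\nn(A,t)\le\|A\|_{HS}^2/t^2.
\end{equation}

\medskip

{\bf Lemma 3.} {\em There are points $\gamma_k$ with $|\gamma_k-\lambda_k'|\le s|\lambda_k^*-\lambda_k'|$ and a number $\delta>0$ with the following property. For every interval $Q$ of sufficiently large length $T$ and every $w\in\cU$ there is a finite-dimensional subspace $L\subset PW_{E_w}$ such that $\dim L\ge(|E|-5\eps)T$ and}
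\[
\sum_{\gamma_k\in Q}|F(\gamma_k)|^2\ge\delta^2\|F\|^2,\qquad F\in L.
\]

{\em Proof.} Put $\gamma_k(z)=\lambda_k'+z(\lambda_k^*-\lambda_k')$. For large $B$ and $i\in\ZZ$ consider the matrix
\[
A_i^w(z)=\big(U_we_y(\gamma_k(z))\big)_{k,y},\qquad k/d,\ y\in[iB,(i+1)B),
\]
whose entries are columns of height $n$. The constants below do not depend on $B$, $i$, $w$. By \eqref{decay} and Schur's test, $\|A_i^w(z)\|\le C_1$ for $|z|\le2$. By \eqref{decay} again, the entries with $y\in[iB,(i+1)B)$ and $k/d\notin[iB,(i+1)B)$ have sum of squares at most $C_2$, even if $z\in[0,1]$ depends on $k$. Hence \eqref{model} and \eqref{weyl} give, for large $B$,
\[
\nn(A_i^w(1),\delta_0/2)\ge r:=\lceil(|E|-\eps)B\rceil.
\]
Let $\tilde A(z)$ be the $r\times r$ compression of $A_i^w(z)$ to the first $r$ left and right singular vectors of $A_i^w(1)$. The function
\[
u(z)=r^{-1}\log|\det(\tilde A(z)/C_1)|
\]
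is subharmonic, $u\le0$ for $|z|\le2$, and $u(1)\ge\log(\delta_0/2C_1)$. In the domain $\{|z|<2\}\setminus[0,s]$, the harmonic measure at the point $1$ dominates a multiple of Lebesgue measure on the slit. Therefore $\int_0^s|u(z)|dz\le C(s)$. On the other hand, for $3\delta<C_1$,
\[
\Delta_i^w(z):=\big(r-\nn(A_i^w(z),3\delta)\big)_+\le\frac{r|u(z)|}{\log(C_1/3\delta)}.
\]
So we can fix $\delta$, independent of $B$, such that the mean of $\Delta_i^w$ over $[0,s]$ is at most $\eps B$. After that we fix a large $B\ge C_2/(\eps\delta^2)$.

Choose a finite set $\cU_0\subset\cU$ such that each $w\in\cU$ has some $w'\in\cU_0$ with $\|A_i^w(z)-A_i^{w'}(z)\|<\delta$ for all $i$ and all $z\in[0,s]$. Let $z_i$ be independent and uniformly distributed on $[0,s]$, and split the indices $i$ into groups of $R$ consecutive ones. Since $0\le\Delta_i^w\le r$, Chebyshev's inequality gives one large $R$ such that in each group, with positive probability,
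\[
\sum_i\Delta_i^{w'}(z_i)\le2\eps BR\qquad\text{for all }w'\in\cU_0.
\]
Fix such values $z_i$ in every group, and put $\gamma_k=\gamma_k(z_i)$ for $k/d\in[iB,(i+1)B)$.

Given $Q$ and $w$, take all the groups whose points $\gamma_k$ lie in $Q$, and form the matrix $(U_we_y(\gamma_k))$ with the corresponding $k$ and $y$. Its block diagonal part has at least $(|E|-3\eps)T-O(1)$ singular values not less than $2\delta$. The remaining part has squared Hilbert--Schmidt norm at most $C_2T/B+O(1)$. By \eqref{weyl}, the whole matrix has at least $(|E|-4\eps)T-O(1)$ singular values not less than $\delta$. Since the functions $U_we_y$ are orthonormal, the lemma follows. \qed

\medskip

{\em Step 4: few functions are small at the points $\gamma_k$.} For a smooth cutoff $\chi_j$, equal to $1$ on $I_j$ and supported in its $1/(4K)$-neighbourhood, we have $U_wf=\sum_j\check f_j*(\chi_jw_j)^\vee$. Together with the Phragm\'en--Lindel\"of theorem this shows that if $|\check f_j(x)|\le1+|x-a|$ on $\RR$ for all $j$, then
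\begin{equation}\label{growth}
|U_wf(z)|\le C\|w\|\,(1+|z-a|)\,e^{2\pi K|\Im z|},\qquad z\in\CC.
\end{equation}
Here $C$ depends only on the type. The same estimate holds for $U_wf-U_{w'}f$, with $\|w-w'\|$ in place of $\|w\|$.

For an interval $Q$ with centre $x_Q$ and length $T$ put
\[
\cB_w(Q)=\{U_wf:\ |\check f_j(x)|\le T^2(1+|x-x_Q|)\ \text{ for all }x\in\RR\text{ and all }j\}.
\]
For large $T$ this set contains the unit ball of $PW_{E_w}$. By $C(Q)$ we mean the space of bounded continuous $\CC^n$-valued functions on $Q$ with the supremum norm.

\medskip

{\bf Lemma 4.} {\em There is $\kappa_0>0$ such that, for large $T$ and all $w\in\cW$, the set $\cB_w(Q)$ lies within distance $e^{-\kappa_0T}$ of a subspace of $C(Q)$ of dimension at most $(|E|+\eps)T$.}

\medskip

{\em Proof.} We may assume that $x_Q=0$. Fix a small $\eps_1<1/(4K)$ and put $\ell_j=|I_j|+2\eps_1$. For an integer $q$ take a cutoff $\chi_j$, equal to $1$ on $I_j$ and supported in its $\eps_1$-neighbourhood, such that $|\chi_j^{(i)}|\le(Cq)^i$ for $i\le q$. It is obtained by convolving the indicator of an interval with $q$ smooth bumps of width $\eps_1/(2q)$. Cauchy's estimates for $w_j$ and integration by parts give $|(\chi_jw_j)^\vee(x)|\le(C'q/|x|)^q$, with $C'$ independent of $q$ and $w$. Using Fourier series on intervals of length $\ell_j$, we get
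\[
U_wf(x)=\sum_j\ell_j^{-1}\sum_{y\in\ell_j^{-1}\ZZ}\check f_j(y)\,(\chi_jw_j)^\vee(x-y).
\]
If $\eps_1$ is small enough, at most $(|E|+\eps)T$ terms have $|y|\le(1/2+\eps_1)T$. For $x\in Q$ and $q=\lfloor\eps_1T/(eC')\rfloor$ the sum of the other terms is $O(T^4e^{-q})$. \qed

\medskip

Fix $0<\kappa<\min(1,\kappa_0)$ and write $\eta=e^{-\kappa T}$. By \eqref{net}, we can take $\kappa$ so small that, for large $T$, the set $\cU$ contains an $\eta^2$-net of size at most $e^{\eps\kappa T^2}$. Put
\[
\cN(Q)=\Big\{F\in\bigcup_{w\in\cU}\cB_w(Q):\ |F(\gamma_k)|\le\eta\ \text{ for all }\gamma_k\in Q\Big\}.
\]

{\bf Lemma 5.} {\em For large $T$ the set $\cN(Q)$ can be split into at most $e^{8\eps\kappa T^2}$ classes, each of diameter at most $3\eta^{1/2}$ in $C(Q)$.}

\medskip

{\em Proof.} By \eqref{growth}, replacing $w$ by the nearest point of the net changes a function from $\cB_w(Q)$ by at most $\eta$ on $Q$. So it is enough to prove the following for a fixed $w\in\cU$. If $F_1,\dots,F_a\in\cB_w(Q)$ are $\eta^{1/2}$-separated in $C(Q)$ and do not exceed $2\eta$ at the points $\gamma_k\in Q$, then $a\le e^{7\eps\kappa T^2}$.

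Take $L$ from Lemma 3. By comparison of volumes, its unit ball contains functions $G_1,\dots,G_b$, $b\ge\eta^{-\dim L}$, which are $\eta^{1/2}$-separated in $L^2$. Any two of them differ by at least $\delta\eta^{1/2}/\sqrt{CT}$ at some $\gamma_k\in Q$. Hence the $ab$ sums $F_i+G_j$ are $\eta^{1/2}/T$-separated in $C(Q)$. By Lemma 4 and \eqref{growth}, they lie within $2\eta$ of a ball of radius $CT^3$ in a space of complex dimension at most $(|E|+\eps)T$. Another comparison of volumes gives
\[
ab\le(T^5\eta^{-1/2})^{2(|E|+\eps)T}.
\]
Thus $\log a\le6\eps\kappa T^2+O(T\log T)$. \qed

\medskip

{\em Step 5: moving the points $\lambda_k''$.} Put $\theta=\kappa/50$. We call $F$ \emph{large on $Q$} if one of its coordinates $h$ satisfies
\begin{equation}\label{large}
|\{x\in Q:\ |h(x)|<e^{-\theta T}\}|\le\rho\sigma T/8.
\end{equation}
Let $t_k$ be independent and uniformly distributed on $[0,s]$. The discs $D_k=\{|z-\lambda_k''|<\sigma/2\}$ are disjoint. We say that $k$ \emph{belongs} to $Q$ if $D_k\cap\RR\subset Q$; there are $\rho T+O(1)$ such indices. The interval $Q$ is \emph{bad} if some $F\in\cN(Q)$ is large on $Q$ and satisfies $|F(\lambda_k''+t_k)|\le\eta$ for all $k$ belonging to $Q$.

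\medskip

{\bf Lemma 6.} {\em For large $T$ the outer probability that $Q$ is bad is at most $e^{-T}$.}

\medskip

{\em Proof.} In each class from Lemma 5 which contains a large function, fix such a function and a coordinate $h$ satisfying \eqref{large}. If $Q$ is bad, then one of these fixed functions $h$ satisfies
\begin{equation}\label{small}
|h(\lambda_k''+t_k)|\le4\eta^{1/2}
\end{equation}
for all $k$ belonging to $Q$. We estimate the probability of this for a single $h$.

There is $x_1\in Q$ with $|h(x_1)|\ge e^{-T}$. By \eqref{growth} and Jensen's formula in $|z-x_1|\le4T$, the function $h$ has at most $40KT$ zeros in $|z-x_1|\le2T$. So, by \eqref{const}, at most $\rho T/4$ of our discs contain more than $p$ zeros. By \eqref{large}, there are at most $\rho T/4$ indices $k$ for which $|h|<e^{-\theta T}$ on the whole segment $|x-\lambda_k''|\le\sigma/4$. Discarding both kinds of indices leaves at least $\rho T/3$ of them.

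For a remaining $k$ write $h=T^4\,b\,h_0$ in $D_k$, where $b$ is a Blaschke product of degree at most $p$, and $h_0$ has no zeros. By \eqref{growth}, $|h_0|\le1$. Harnack's inequality for $-\log|h_0|$ gives $|h_0|\ge(T^{-4}e^{-\theta T})^9$ on the segment $|x-\lambda_k''|\le\sigma/4$. So $|h|\ge e^{-\kappa T/5}|b|$ there. If $x$ is at distance at least $\sigma e^{-\kappa T/(4p)}$ from all zeros of $b$, then $|b(x)|\ge e^{-\kappa T/4}$, whence $|h(x)|>4\eta^{1/2}$. Thus \eqref{small} has probability at most
\[
2p\sigma s^{-1}e^{-\kappa T/(4p)}\le e^{-\kappa T/(5p)}.
\]
By independence and Lemma 5, the total probability does not exceed
\[
\exp\Big(\Big(8\eps-\frac{\rho}{15p}\Big)\kappa T^2\Big).
\]
It remains to note that $8\eps\le\rho/(25p)$. \qed

\medskip

{\em Step 6: the sampling inequality.} Suppose that $F=U_wf$, $w\in\cW$, and that for some $a\in\RR$
\begin{equation}\label{peak}
|F(a)|=1,\qquad\sum_j\int_\RR\frac{|\check f_j(x)|^2}{1+(x-a)^2}\,dx\le7.
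\end{equation}
Each $\check f_j$ is reproduced by convolution with a fixed Schwartz function. Hence $|\check f_j(x)|\le C(1+|x-a|)$, and \eqref{growth} applies. Some coordinate $h$ of $F$ has $|h(a)|\ge n^{-1/2}$, and then $|h(a+iy_0)|\ge n^{-1/2}/2$ for a fixed small $y_0>0$. The Poisson majorization of $\log|h|$ at the point $a+iy_0$ yields
\begin{equation}\label{logint}
\int_\RR\frac{\log^-|h(x)|}{1+(x-a)^2}\,dx\le C_3,
\end{equation}
where $C_3$ depends only on the type.

Fix an integer $l_0>80C_3/(\theta\rho\sigma)$ and then a large $T_0$. Put $T_l=4^lT_0$. The intervals $[qT_l,(q+1)T_l)$, $q\in\ZZ$, $1\le l\le l_0$, will be called \emph{standard}. A standard interval of length $T_{l_0}$ contains fewer than $4^{l_0}$ standard intervals. By Lemma 6, we can choose the numbers $t_k$ belonging to it so that none of them is bad. Different intervals of length $T_{l_0}$ involve different $t_k$. So we can fix all $t_k$ in such a way that \emph{no standard interval is bad}. Let $\tilde\Lambda$ be obtained from $\Lambda$ by replacing $\lambda_k'$ with $\gamma_k$ and $\lambda_k''$ with $\lambda_k''+t_k$.

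Assume that for arbitrarily small $\tau$ there are $w\in\cU$ and $F=U_wf$ with $\|F\|=1$ and $\sum_{\lambda\in\tilde\Lambda}|F(\lambda)|^2\le\tau^2$. The integral over $\RR$ of the function
\[
\Psi(a)=\sum_j\int_\RR\frac{|\check f_j(x)|^2}{1+(x-a)^2}\,dx+\frac1{\tau^{2}}\sum_{\lambda\in\tilde\Lambda}\frac{|F(\lambda)|^2}{1+(\lambda-a)^2}
\]
is at most $2\pi$. So $\Psi(a)<7|F(a)|^2$ for some $a$. After division by $|F(a)|$ we have \eqref{peak} and
\begin{equation}\label{tau}
|F(\lambda)|\le3\tau(1+|\lambda-a|),\qquad\lambda\in\tilde\Lambda.
\end{equation}
Choose standard intervals $Q_l\subset[a+T_l,a+3T_l]$ of length $T_l$. They are disjoint. If \eqref{large} fails on $Q_l$, then $Q_l$ contributes at least $\theta\rho\sigma/80$ to the integral \eqref{logint}. By the choice of $l_0$, the function $F$ is therefore large on some $Q_l$. Since $T_0$ is large, $F\in\cB_w(Q_l)$. For small $\tau$, \eqref{tau} gives $|F|\le e^{-\kappa T_l}$ on $\tilde\Lambda\cap Q_l$. So $Q_l$ is bad, a contradiction. The Proposition and Theorem 3 are proved. \qed

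\medskip

{\em Proof of Theorem 1, statement 1).} We take $\cR$ from Theorem 3. Put $\varphi=\overline{\hat g}$ and, for a scalar or vector function $h$,
\[
[h]^2=\sum_{\lambda\in\Lambda}|\check h(\lambda)|^2,\qquad\|h\|_{(l)}=\|h\|_{L^2(l,l+1)}.
\]
The quantity $[h]$ is invariant under translations of $h$. After the Fourier transform the frame inequality reads
\begin{equation}\label{frame}
\sum_{\mu\in M}[f\varphi(\cdot-\mu)]^2\asymp\|f\|^2.
\end{equation}
By the Plancherel--P\'olya inequality,
\begin{equation}\label{pp}
[h]\le C\sum_{l\in\ZZ}\|h\|_{(l)}.
\end{equation}
Since $\varphi$ decays exponentially, the upper estimate in \eqref{frame} follows.

Assume that the lower estimate fails. For every $i$ take $f$ of norm one for which the left-hand side of \eqref{frame} is below $i^{-2}$. Summing over $a\in\ZZ$, we find an integer $a$ with
\[
\sum_l\frac{\|f\|_{(l)}^2}{1+(l-a)^2}+i^2\sum_{\mu\in M}\frac{[f\varphi(\cdot-\mu)]^2}{1+(\mu-a)^2}<C\|f\|_{(a)}^2.
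\]
By \eqref{cover} the gaps of $M$ are bounded. Translating, normalizing and passing to a subsequence, we get functions $f_i$ and translates $\{\mu_k^i\}$ of $M$ such that $\mu_k^i\to\mu_k'$ for a limit $M'$ of $M$, and
\begin{equation}\label{null}
\|f_i\|_{(0)}=1,\qquad\|f_i\|_{(l)}\le C(1+|l|),\qquad[f_i\varphi(\cdot-\mu_k^i)]\to0\ \text{ for each }k.
\end{equation}
We may also assume that the limits $a_l=\lim_i\|f_i\|_{(l)}$ exist and that $|f_i|^2d\xi$ converges vaguely to a measure $\nu$.

For a finitely supported sequence $c$ put
\[
u_c=\sum_kc_k\varphi(\cdot-\mu_k'),\qquad u_c^i=\sum_kc_k\varphi(\cdot-\mu_k^i).
\]
Let $\cZ$ be the linear space of those $c$ for which $\|f_iu_c^i\|\to0$. The breakpoints of the functions $\varphi(\cdot-\mu_k')$ form a locally finite set of \emph{nodes}, which divide $\RR$ into bounded open \emph{cells}. Let $\Sigma$ be the union of the cells which contain infinitely many points of $\supp\nu$. If $c\in\cZ$, then $u_c$ vanishes on $\supp\nu$ inside each cell. Since $u_c$ extends analytically to the closure of each cell,
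\begin{equation}\label{Z}
c\in\cZ\ \Longrightarrow\ u_c=0\text{ on }\Sigma.
\end{equation}
We call $c$ \emph{local} if $u_c$ vanishes on $\supp\nu$ outside some bounded set. In this case $u_c\mathbf 1_\Sigma$ has compact support.

\medskip

{\bf Lemma 7.} {\em Let $c^1,\dots,c^n$ be local, let $u=(u_{c^1},\dots,u_{c^n})$, and let $E(\xi)=\CC\,u(\xi)\mathbf 1_\Sigma(\xi)$. If $\beta(E)<D^-(\Lambda)$, in particular if $u=0$ on $\Sigma$, then $c^1,\dots,c^n\in\cZ$.}

\medskip

{\em Proof.} Define $u^i$ in the same way as $u$. Choose $R$ so that $[-R,R]$ contains the breakpoints of all the translates involved in $u$, and $u=0$ on $(\Sigma\cup\supp\nu)\setminus[-R,R]$. The segment $[-R,R]$ contains finitely many nodes and finitely many points of $\supp\nu\setminus\Sigma$. Let $O$ be a union of short open intervals around all these points. Let $\tilde E$ equal $\CC^n$ on $O$ and $E$ elsewhere. We can achieve $\beta(\tilde E)<D^-(\Lambda)$.

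Put $h_i=f_iu^i$ on $O$ and $h_i=f_iu\mathbf 1_\Sigma$ elsewhere, so that $\check h_i\in PW_{\tilde E}$. Off $O$ we have $u^i\to u$ uniformly. On the closed set $\RR\setminus(O\cup\Sigma)$ the function $u$ is continuous and vanishes $\nu$-a.e. Hence $\|f_iu^i-h_i\|_{(l)}\to0$ for each $l$. By \eqref{null} and the exponential decay of $\varphi$, the sum of these norms over $l$ also tends to zero. Now \eqref{pp} and \eqref{null} give $[h_i]\to0$. By Theorem 3, $\|h_i\|\to0$, and so $\|f_iu^i\|\to0$. \qed

\medskip

Fix $d$ with $\beta(g,M)<d<D^-(\Lambda)$. Let $V$ be a finite-dimensional space of functions $u_c\mathbf 1_\Sigma$ with local $c$, and let $m(V)$ be the measure of the set where not all of them vanish. We claim that
\begin{equation}\label{count}
d\dim V\le m(V).
\end{equation}
Otherwise take a counterexample of minimal dimension $n$, and form $u$ and $E$ from a basis of it. For a nonzero subspace $H\subset\CC^n$, the linear functionals which annihilate $H$, applied to $u\mathbf 1_\Sigma$, give a subspace $V'\subset V$ of dimension $n-\dim H$. By minimality,
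\[
\int\dim(E(\xi)\cap H)\,d\xi=m(V)-m(V')<d\dim H.
\]
So $\beta(E)\le d$. Lemma 7 and \eqref{Z} give $V=0$, which is not a counterexample. This proves \eqref{count}.

Let the breakpoints of $\varphi$ lie in $[-b,b]$. The translates of its two exponential polynomials span spaces of finite total dimension $N$. So the functions $\varphi(\cdot-\mu'_k)$ with $|\mu_k'|>R+b$ span a space of dimension at most $N$ on $(-R,R)$. The number of $k$ with $R-b\le|\mu_k'|\le R+b$ is bounded. A combination of the remaining translates is supported in $[-R,R]$ as soon as its coefficients satisfy $N$ linear conditions. Put $\Sigma_R=\Sigma\cap(-R,R)$, and apply \eqref{count} to the functions $u_c$ supported in $[-R,R]$. We obtain
\[
d\,\big(r(M',\Sigma_R)-C\big)\le|\Sigma_R|\le\beta(g,M)\,r(M',\Sigma_R),
\]
with $C$ independent of $R$. Therefore $r(M',\Sigma_R)$ is bounded, and the condition that $u_c=0$ on $\Sigma$ has finite codimension. The condition that $u_c$ has compact support also has finite codimension. By Lemma 7, the space $\cZ$ has finite codimension $q$.

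By \eqref{cover} there are $R_0,\alpha>0$ such that for all $l$ and $i$ some $k=k(l)$ satisfies
\begin{equation}\label{seen}
|\mu_k^i-l|\le R_0,\qquad\|f_i\varphi(\cdot-\mu_k^i)\|_{(l)}\ge\alpha\|f_i\|_{(l)}.
\end{equation}
Suppose that infinitely many $a_l$ are positive, and choose $q+1$ such indices $l$ very far from each other. Along a subsequence the corresponding $k(l)$ do not depend on $i$. Some nonzero $c\in\cZ$ is supported on these $k(l)$. Take the $l$ for which $|c_{k(l)}|$ is largest. On $(l,l+1)$ the moduli of the other $q$ translates add up to less than $\alpha/2$. Hence $\limsup_i\|f_iu_c^i\|\ge\alpha a_l|c_{k(l)}|/2>0$, which is impossible.

So $\nu$ has compact support, and every $c$ is local. Now \eqref{count} gives
\[
d\,r(M',\Sigma)\le|\Sigma|\le\beta(g,M)\,r(M',\Sigma),
\]
whence $\Sigma=\emptyset$. By Lemma 7 every $c$ belongs to $\cZ$. This contradicts \eqref{seen} with $l=0$. \qed

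\medskip

{\em Statement 2)} follows from Landau's counting argument \cite{La}. Suppose that \eqref{frame} holds. Applying it together with \eqref{pp} to functions supported in one interval $(l,l+1)$, we get \eqref{cover}. Let $M'$ and $S$ be as in Definition 3. By \eqref{pp} and dominated convergence, \eqref{frame} holds for $M'$ and all $f\in L^2(S)$. Choose among the functions $\varphi(\cdot-\mu_k')|_S$ a basis $u_1,\dots,u_r$ of their span. The coordinates of $\varphi(\cdot-\mu_k')|_S$ in this basis decay exponentially in $k$, so
\[
\|f\|^2\le C\sum_{j=1}^r[fu_j]^2,\qquad f\in L^2(S).
\]
As in Step 3, take an orthonormal system $\{e_y\}_{y\in Y}$ supported in $S$ away from the nodes, where $Y$ has density greater than $|S|-\eps$ and $\eps>0$ is now arbitrary. For an interval $Q$ consider the matrix with entries $(e_yu_j)^\vee(\lambda)$, columns $y\in Y\cap Q$ and rows $(j,\lambda)$. Its singular values are bounded below independently of $Q$. Its entries decay as in \eqref{decay}, so the rows with $\lambda\notin Q$ have Hilbert--Schmidt norm $O(1)$. By \eqref{weyl},
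\[
r\,\#(\Lambda\cap Q)\ge(|S|-\eps)|Q|-O(1).
\]
Hence $D^-(\Lambda)\ge|S|/r$, and so $D^-(\Lambda)\ge\beta(g,M)>0$.

A Gabor frame whose window lies in the Feichtinger algebra remains a frame when the time-frequency set is moved by a linear map sufficiently close to the identity. This is a special case of \cite[Theorem 7.1]{GOR}. For such windows we can thus apply the last inequality to $(1+\eps)\Lambda$, and get $D^-(\Lambda)>\beta(g,M)$. \qed

\medskip

{\em Proof of Theorem 2.} Let $g$ be rational with $N$ poles. Then $\hat g=p_+$ on $(0,\infty)$ and $\hat g=p_-$ on $(-\infty,0)$, where a pole $z_0$ of order $m$ contributes to one of the $p_\pm$ a polynomial of degree $m-1$ times $e^{-2\pi iz_0\xi}$. Let $V_\pm$ be the span of the translates of $p_\pm$. The space $V=V_+\oplus V_-$ has dimension $N$ and is spanned by the translates of $\psi=p_+-p_-$. On the $k$-th gap $(\mu_k',\mu_{k+1}')$ a finite sum $\sum c_j\hat g(\cdot-\mu_j')$ coincides with an element of $V$. When we cross $\mu_k'$, this element changes by $c_k\psi(\cdot-\mu_k')$.

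b) It follows that $r(M,(\mu_k,\mu_{k+j}))\le N+j-1$, so $\beta(g,M)\ge\beta_N(M)$. Now let $S$ meet exactly the gaps with numbers $k_1<\dots<k_q$. By symmetry we may assume that $p_+\ne0$. Suppose that $\sum_lc_l\hat g(\cdot-\mu_{k_l}')=0$ on $S$. Taking the $V_+$-component on the first, second, \dots\ of these gaps, we find successively $c_1=0$, $c_2=0$, and so on. Hence $r(M',S)\ge q$, while $|S|\le q\beta_1(M)$.

a) Translating $g$, we may assume that the poles are imaginary, so that all exponents in $V$ are real. By Rolle's theorem, a nonzero element of $V$ has at most $N-1$ real zeros. In particular, \eqref{cover} holds if the gaps of $M$ are bounded. If they are not, both sides in a) are infinite.

For a nonzero linear functional $\Phi$ on $V$, the function $x\mapsto\Phi(\psi(\cdot+x))$ is a nonzero element of $V$. Hence any $N$ distinct translates of $\psi$ form a basis of $V$. The same argument applies to $p_\pm$ and $V_\pm$. So translates of $\hat g$ by points of $M'$ lying to the left and to the right of $S$ produce an arbitrary element of $V$ on $S$. For $S$ as in b) we conclude that
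\[
r(M',S)=N+\sum_{l=1}^{q-1}\min(N,k_{l+1}-k_l).
\]
Break the sequence $k_1,\dots,k_q$ into groups at the places where $k_{l+1}-k_l\ge N$. A group which starts with $k$ and ends with $k+j-1$ contributes $N+j-1$ to $r(M',S)$ and at most $\mu_{k+j}'-\mu_k'$ to $|S|$. Thus $|S|/r(M',S)\le\beta_N(M')\le\beta_N(M)$.

c) The limits of $b\ZZ$ are its translates, so we may take $M'=b\ZZ$. For a set of $x$ of positive measure, $S$ contains at least $|S|/b$ points of $x+b\ZZ$. Choose such an $x$ for which $x+b\ZZ$ contains no breakpoints and the sequence $\{\hat g(x+bl)\}_l$ is nonzero. The shifts of a nonzero summable sequence are linearly independent, so $r(b\ZZ,S)\ge|S|/b$. On the other hand, $r(b\ZZ,(-R,R))\le2R/b+O(1)$. \qed

\medskip

{\bf Remark.} {\em An exceptional family of sets $\Lambda$ is unavoidable. For the odd window $g(t)=t/(1+t^2)^2$ the system $\mathcal G(g;\frac12\ZZ,\ZZ)$ is not a frame \cite{LN}, although $D^-(\frac12\ZZ)=2$ and $\beta(g,\ZZ)=1$. Our proof finds points of $\cR$ near every separated sequence, but it gives no test for a prescribed $\Lambda$ to belong to $\cR$. We also leave open the case $D^-(\Lambda)=\beta(g,M)$ for windows outside the Feichtinger algebra. Already for one pole this case is decided not by density but by the finer theory of \cite{OS}, see \cite{BKL1}.}

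\end{document}
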